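\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[The largest eigenvalue of the Cauchy $\beta$-ensemble]{Asymptotic expansion and optimal rate of convergence for the largest eigenvalue of the generalized Cauchy $\beta$-ensemble}
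\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the generalized Cauchy $\beta$-ensemble of size $N$, for every $\beta>0$ and every complex parameter $s$ with $\Re s>-1/2$. We prove that the law of its largest eigenvalue, suitably scaled, has an asymptotic expansion to all orders in powers of $(N+2\Re s/\beta)^{-2}$, valid in total variation. Each coefficient is obtained by applying a differential operator with polynomial coefficients to the limiting law, and we compute the first of these operators. It follows that the rate $1/N$ of Najnudel, Nikeghbali and Rubin holds for all $\beta$, uniformly on the real line, and that it is sharp exactly when $\Re s\neq0$. The best rate for an affine normalization is $1/N^2$. We also treat the other extreme eigenvalues and their joint laws, and we prove two conjectures of Forrester and Shen on the circular $\beta$-ensemble. The main tool is an exact partial differential equation at finite $N$.
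\end{abstract}

\maketitle

\section{Introduction and results}

Let $\beta>0$, let $s=p+iq$ be a complex number with $p>-1/2$, and put $\kappa=\beta/2$. The \emph{generalized Cauchy $\beta$-ensemble} of size $N$ consists of $N$ real points with joint density
\begin{equation}\label{Cauchy}
\mathrm{const}\cdot\prod_{1\le j<k\le N}|x_j-x_k|^\beta\prod_{j=1}^N(1+ix_j)^{-s-\kappa(N-1)-1}(1-ix_j)^{-\bar s-\kappa(N-1)-1}.
\end{equation}
For $\beta=2$, these are the eigenvalues of the Hermitian matrix ensemble studied by Borodin and Olshanski \cite{BO} and by Forrester and Witte \cite{FW}. We call them eigenvalues for every $\beta$, and we order them as $\lambda_1(N)>\dots>\lambda_N(N)$. The Cayley transform $\lambda_k=\cot(\theta_k/2)$ turns them into angles $0<\theta_1(N)<\dots<\theta_N(N)<2\pi$, which follow the circular Jacobi $\beta$-ensemble:
\begin{equation}\label{CJ}
\mathrm{const}\cdot\prod_{1\le j<k\le N}|e^{i\theta_j}-e^{i\theta_k}|^\beta\prod_{j=1}^Nw(\theta_j),\qquad w(\theta)=\mathrm{const}\cdot\Big(\sin\frac\theta2\Big)^{2p}e^{-q\theta}.
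\end{equation}
We normalize $w$ to be a probability density on $(0,2\pi)$. The case $s=0$ is the circular $\beta$-ensemble.

This paper is about the speed at which the law of $\lambda_1(N)/N$ approaches its limit. For $\beta=2$, Najnudel, Nikeghbali and Rubin \cite{NNR} proved the convergence and related the limit, a Fredholm determinant, to the Painlev\'e V equation. They also bounded the difference of the distribution functions by $C(u_0,s)/N$ on each half-line $(u_0,\infty)$ with $u_0>0$. For general $\beta$, the convergence is due to Killip and Stoiciu \cite{KS} when $s=0$, and to Assiotis and Najnudel \cite{AN} for all $s$. Li and Valk\'o \cite{LV} described the limit by a diffusion. For $s=0$, Valk\'o and Vir\'ag \cite{VV} constructed a coupling whose error is $N^{-1/2}$, up to logarithms.

Sharper results have relied on exact formulas, available for special values of $\beta$. Forrester, Li and Trinh \cite{FLT} considered the correlation kernels for $\beta=1,2,4$ and the one-point density for even $\beta$. They showed that the correction of order $1/N$ disappears when $N$ is replaced by
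\[
\nu=\nu_N:=N+2p/\beta .
\]
For $s=0$, Forrester and Shen \cite{FS} obtained expansions in powers of $N^{-2}$, for the spacing distributions when $\beta=1,2,4$ and for the two-point function when $\beta$ is even. They found that the first correction is a second derivative of the limit, and they conjectured that this holds for all $\beta>0$. They did not find a similar relation for the spacings at order $N^{-4}$. Corrections expressed by derivatives of the limit also occur at the soft edge for $\beta=1,2,4$ (Bornemann \cite{Bo}), and at the hard edge for the same values (Forrester, Rahman and Shen \cite{FRS}).

To our knowledge, neither the sharp rate nor any correction term was known for general $\beta$. We obtain the complete expansion, \emph{for all $\beta>0$ and all admissible $s$}.

\subsection*{Statement of the main results}

We extend the angles periodically by $\theta_{k+N}=\theta_k+2\pi$. For $k\ge1$ and $x>0$, we write
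\[
G_N(x)=G_{N,k}(x)=\Pb[\nu\,\theta_k(N)\le x],\qquad D=x\frac{d}{dx}.
\]
The case $k=1$ describes the largest eigenvalue.

\begin{theorem}\label{main}
There exist differential operators $\cD_0=1,\cD_1,\cD_2,\dots$, depending only on $\beta$ and $s$, with the following properties.

(i) For $r\ge1$, $\cD_r$ is a linear combination of the operators $x^iD^j$ with $i\ge0$, $j\ge1$ and $i+j\le2r$. The first one is
\begin{equation}\label{D1}
\cD_1=-\frac1{6\beta}\Big(x^2\frac{d^2}{dx^2}+(c_0+qx)\,x\frac d{dx}\Big),\qquad c_0=\frac{2p(2p+2-\beta)}\beta .
\end{equation}

(ii) For each $k$, $G_N$ converges to a smooth distribution function $G$ on $(0,\infty)$. For all $M\ge1$, $j\ge0$ and $A>0$, there is a constant $C$ such that, for $N$ large enough,
\begin{equation}\label{expansion}
\Big|D^j\Big(G_N-\sum_{r=0}^{M-1}\nu^{-2r}\cD_rG\Big)(x)\Big|\le C\,\nu^{-2M}x^{p+1/2}e^{-Ax},\qquad 0<x\le\nu/2 .
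\end{equation}

(iii) The supremum and the total variation of $G_N-\sum_{r<M}\nu^{-2r}\cD_rG$ on the whole half-line $(0,\infty)$ are $O(\nu^{-2M})$.
\end{theorem}

To return to the real line, take $k=1$, and put $F(u)=1-G(2/u)$ for $u>0$ and $F(u)=0$ for $u\le0$. For $\beta=2$, $F$ is the Fredholm determinant of \cite{NNR}.

\begin{corollary}\label{rate}
Uniformly in $u\in\R$,
\begin{align}
\Pb[\lambda_1(N)\le Nu]&=F(u)-\frac{2p}{\beta N}\,uF'(u)+O(N^{-2}),\label{rate1}\\
\Pb[\lambda_1(N)\le\nu u]&=F(u)+\nu^{-2}F_1(u)+O(N^{-4}),\label{rate2}
\end{align}
where $F_1(u)=0$ for $u\le0$ and, for $u>0$,
\[
F_1(u)=-\frac1{6\beta}\Big[u^2F''(u)+\Big((2-c_0)u-2q-\frac{2\beta}u\Big)F'(u)\Big].
\]
Moreover, no affine normalization gives a better rate:
\begin{equation}\label{optimal}
\liminf_{N\to\infty}\ N^2\inf_{a>0,\,b\in\R}\ \sup_{u\in\R}\big|\Pb[\lambda_1(N)\le au+b]-F(u)\big|>0 .
\end{equation}
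\end{corollary}

The expansion extends to several eigenvalues. Let $\Omega$ be the set of points of $(0,\infty)^m$ with distinct coordinates, and let $L_a=\sum_{l=1}^mx_l^{a+1}\partial/\partial x_l$ for $a\ge0$.

\begin{theorem}\label{joint}
There exist non-commutative polynomials $\widetilde\cD_r$ in $L_0,L_1,\dots$, depending only on $\beta$ and $s$, with
\[
\widetilde\cD_0=1,\qquad\widetilde\cD_1=-\frac1{6\beta}\big(L_0^2+(c_0-1)L_0+qL_1\big),
\]
such that the following holds. For all $k_1,\dots,k_m\ge1$, there is a smooth function $G$ on $\Omega$ such that, for every $M\ge1$,
\[
\Pb[\nu\theta_{k_1}(N)\le x_1,\dots,\nu\theta_{k_m}(N)\le x_m]=\sum_{r=0}^{M-1}\nu^{-2r}\widetilde\cD_rG(x_1,\dots,x_m)+O(\nu^{-2M}).
\]
The estimate is locally uniform on $\Omega$, and it may be differentiated any number of times.
\end{theorem}

\begin{remark}
For $m\ge2$, we do not prove uniformity near the diagonals. All our series are asymptotic, and we make no claim about their convergence. The conjectures of Forrester and Shen are deduced in Section \ref{circle}.
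\end{remark}

These results come from an exact linear equation, which we use in place of the Painlev\'e VI equation of \cite{FW}. Let $(d_1,\dots,d_N)$ be a Dirichlet vector with all parameters equal to $\kappa$, independent of the eigenvalues. The \emph{Pr\"ufer phase} is the continuous increasing function $\psi_N$ on $\R$ determined by
\begin{equation}\label{phase}
\cot\frac{\psi_N(t)}2=\sum_{k=1}^Nd_k\cot\frac{t-\theta_k}2,\qquad\psi_N(\theta_k)=2\pi(k-1).
\end{equation}

\begin{theorem}\label{PDE}
Let $N\ge2$, $k\ge1$, $\mu=\nu_N-1/2$, and
\[
U(t,\sigma)=\Pb[\psi_N(t)\ge2\pi(k-1)+t/2+\sigma].
\]
Then, in the sense of distributions on $(0,2\pi)\times\R$,
\begin{equation}\label{pde}
\kappa\sin\frac t2\,(\partial_tU+\mu\,\partial_\sigma U)=\Big(\cos\frac t2-\cos\sigma\Big)(\partial_\sigma^2U-q\,\partial_\sigma U)-p\sin\sigma\,\partial_\sigma U .
\end{equation}
Moreover,
\begin{equation}\label{boundary}
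U(t,-t/2)=\Pb[\theta_k(N)\le t],\qquad U(t,t/2)=\Pb[\theta_k(N-1)\le t].
\end{equation}
\end{theorem}

Let us describe the method. By \eqref{boundary}, the laws for two consecutive sizes are the values of one function at two close points. Equation \eqref{pde} converts derivatives in $\sigma$ into derivatives in $t$. Taylor's formula therefore expresses $G_N-G_{N-1}$ as $N^{-3}$ times a series of differential operators, and it remains to sum over $N$. The symmetry of the two points explains why only even powers of $\nu$ occur. The coefficient of $\partial_\sigma^2U$ in \eqref{pde} changes sign, so parabolic regularity is not available. We control the Taylor remainders instead by integrating by parts in the Dirichlet weights.

Several ingredients come from earlier work. We use the Verblunsky coefficients of Killip and Nenciu \cite{KN}, their deformation by Bourgade, Nikeghbali and Rouault \cite{BNR}, and the Pr\"ufer phase as in \cite{KS}. The second identity in \eqref{boundary} is a form of the consistency of the measures \eqref{Cauchy} under interlacing \cite{BO,Ne,AN}. The scaling limit of \eqref{pde} corresponds to the diffusion of \cite{KS,LV}, whose Fourier modes were studied by Qu and Valk\'o \cite{QV}. Linear equations of the same family, often called quantum Painlev\'e equations, appear at the soft edge in the work of Bloemendal and Vir\'ag \cite{BV} and are surveyed by Rumanov \cite{Ru}. The version of \eqref{pde} for several angles has the form of a trigonometric Knizhnik--Zamolodchikov system.

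Throughout, $C$ and $c$ are positive constants which may change from line to line. They may depend on $\beta$, $s$ and the fixed parameters of the statement at hand, but not on $N$.

\section{Proof of Theorem \ref{PDE}}

We first write the phase as a Markov chain. We then differentiate its law with respect to the angle, by induction along the chain. In view of Theorem \ref{joint}, we work with several angles at once.

\subsection{The phase as a Markov chain}

With principal branches, put $v(z)=(1-z)^{\bar s}(1-\bar z)^s$, so that $w(\theta)$ is proportional to $v(e^{-i\theta})$. For $|\gamma|<1$, the map
\[
\Psi_\gamma(\varphi)=\varphi+2\Im\log(1-\gamma)-2\Im\log(1-\gamma e^{i\varphi})
\]
is an increasing diffeomorphism of $\R$ which fixes each point of $2\pi\Z$. Let $\Theta,\gamma_1,\gamma_2,\dots$ be independent. The variable $\Theta$ has density $w$, and $\gamma_n$ has density proportional to $(1-|\gamma|^2)^{\kappa n-1}v(\gamma)$ on the unit disc. Define
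\begin{equation}\label{chain}
\phi_1(t)=t,\qquad\phi_{n+1}(t)=\Psi_{\gamma_n}(\phi_n(t))+t .
\end{equation}

\begin{lemma}\label{repr}
One can realize the phase as $\psi_N=\phi_N-\Theta$. For $N\ge2$, the solutions in $(0,2\pi)$ of $\psi_N(t)-t\in2\pi\Z$ are distributed as the angles of the ensemble of size $N-1$.
\end{lemma}

\begin{proof}
Let $a_0,a_1,\dots$ be independent, with $a_0$ uniform on the unit circle and $a_n$ of density proportional to $(1-|a|^2)^{\kappa n-1}$ on the disc. Put
\[
B_1(z)=a_0z,\qquad B_{n+1}(z)=z\,\frac{a_n+B_n(z)}{1+\bar a_nB_n(z)} .
\]
We use the theorem of Killip and Nenciu \cite[Theorem 1.2 and Proposition 4.2]{KN}, together with the equality of Verblunsky coefficients and Schur parameters \cite[Chapter 3]{Si}. They give
\[
\frac{1+B_N(z)}{1-B_N(z)}=\sum_{k=1}^Nd_k\frac{e^{i\theta_k}+z}{e^{i\theta_k}-z},
\]
where the angles follow \eqref{CJ} with $s=0$, and the $d_k$ are independent of the angles and Dirichlet distributed as above. Hence $B_N(e^{it})=e^{i\psi_N(t)}$. Set $\gamma_n=-\bar a_nB_n(1)$ and $B_N(1)=e^{-i\Theta}$. The recursion gives $B_n(e^{it})=B_n(1)e^{i\phi_n(t)}$. Since the $a_n$ are rotation invariant, $\gamma_1,\dots,\gamma_{N-1},\Theta$ are independent and have the stated laws for $s=0$.

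The general case is obtained by weighting this probability measure by $\prod_kv(e^{-i\theta_k})$, which does not affect the $d_k$. We have
\[
(1-B_N(z))\prod_{n=1}^{N-1}(1+\bar a_nB_n(z))=\prod_{k=1}^N(1-ze^{-i\theta_k}).
\]
Indeed, by induction, the left side is a polynomial of degree at most $N$. It equals $1$ at $0$ and vanishes at the $e^{i\theta_k}$. All factors have positive real part in the disc, so the identity passes to principal logarithms. Letting $z\to1$, we see that the weight equals $v(e^{-i\Theta})\prod_{n<N}v(\gamma_n)$. This proves the first assertion.

For the second, let $a=a_{N-1}$ and $\widehat B=\frac{1-\bar a}{1-a}B_{N-1}$. Then
\[
(1+\bar aB_{N-1}(z))\,(1-B_N(z)/z)=(1-a)(1-\widehat B(z)).
\]
So the points under study are the solutions of $\widehat B(e^{it})=1$. Taking $z=1$, we also see that the weight equals $v(a)\,v(\widehat B(1))\prod_{n\le N-2}v(\gamma_n)$. Before weighting, $a,\widehat B(1),\gamma_1,\dots,\gamma_{N-2}$ are independent and $\widehat B(1)$ is uniform. After weighting, $\widehat B$ therefore has the law of the function attached to the ensemble of size $N-1$.
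\end{proof}

The function $\psi_N(t)-t=\Psi_{\gamma_{N-1}}(\phi_{N-1}(t))-\Theta$ is increasing, and its value at $0$ lies in $(-2\pi,0)$. Thus Lemma \ref{repr} gives \eqref{boundary}.

\subsection{Differentiation with respect to the angles}

Let $t_1,\dots,t_m\in(0,2\pi)$ be distinct, and let $\Phi_n=(\phi_n(t_1),\dots,\phi_n(t_m))$. On $\R^m$, with coordinates $\varphi_j$, we write
\[
\partial_j=\partial/\partial\varphi_j,\qquad\partial_0=-q-\sum_{l=1}^m\partial_l,\qquad\varphi_0=t_0=0 .
\]
Put $\rho(t,\sigma)=(\cos\sigma-\cos\frac t2)/\sin\frac t2$ and, for $1\le j\le m$,
\[
\cG_j^\pm=\sum_{0\le i\le m,\ i\ne j}\rho\Big(t_j-t_i,\ \varphi_j-\varphi_i\pm\frac{t_j-t_i}2\Big)\partial_i\partial_j-p\,\frac{\sin(\varphi_j\pm t_j/2)}{\sin(t_j/2)}\,\partial_j .
\]
Expanding the trigonometric functions, we get
\begin{equation}\label{split}
\cG_j^\pm=\sum_{i\ne j}\cot\Big(\frac{t_j-t_i}2\Big)\cL_{ji}\pm\cK_j,
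\end{equation}
where
\begin{align*}
\cL_{ji}&=(\cos(\varphi_j-\varphi_i)-1)\,\partial_i\partial_j-\mathbf 1_{i=0}\,p\sin\varphi_j\,\partial_j,\\
\cK_j&=-\sum_{i\ne j}\sin(\varphi_j-\varphi_i)\,\partial_i\partial_j-p\cos\varphi_j\,\partial_j .
\end{align*}
Let $C_b^2$ be the space of $C^2$ functions on $\R^m$ which are bounded together with their first two derivatives. Define
\[
\cA f(\varphi)=\E f(\Psi_{\gamma_n}(\varphi_1),\dots,\Psi_{\gamma_n}(\varphi_m)).
\]

\begin{lemma}\label{commute}
If $b=\kappa n$ is large enough, then $\cA$ preserves $C_b^2$, and on this space
\[
\cL_{ji}\cA=\cA\cL_{ji},\qquad(\kappa\nu_n\partial_j-\cK_j)\cA=\cA(\kappa\nu_n\partial_j+\cK_j).
\]
\end{lemma}

\begin{proof}
The first claim holds because $\Psi_\gamma'$ and $\Psi_\gamma''$ are $O((1-|\gamma|)^{-2})$. By continuity, it suffices to prove the identities when no $\varphi_l$ lies in $2\pi\Z$. We use the coordinates $X_l=\cot(\varphi_l/2)$, and subscripts on $f$ denote derivatives in these coordinates. We have $2\partial_jf=-(1+X_j^2)f_j$ and, with sums over $1\le l\le m$,
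\begin{align*}
2\cL_{ji}f&=-(X_i-X_j)^2f_{ij}\qquad(i\ge1),\\
2\cL_{j0}f&=\sum_l(1+X_l^2)f_{jl}+2\zeta(X_j)f_j,\\
2(\cK_j-p\partial_j)f&=\sum_l\big(2X_j+(X_j^2-1)X_l\big)f_{jl}+2X_j\zeta(X_j)f_j,
\end{align*}
where $\zeta(X)=(1+p)X-q$.

Define $y>0$ and $V\in\R$ by $1-\gamma_n=2/((1+y)(1-iV))$. A change of variables shows that $y$ and $V$ are independent (compare \cite{LV}), with densities proportional to
\[
y^{b-1}(1+y)^{-2b-2p-1}\qquad\text{and}\qquad(1+V^2)^{-b-p-1}e^{2q\arctan V}.
\]
In the new coordinates, $\Psi_{\gamma_n}$ is the affine map
\[
X_l\mapsto X_l'=S_l-V,\qquad S_l=(X_l-V)/y .
\]
For $i\ge1$, the operator $\cL_{ji}$ commutes with every such map, hence with $\cA$.

Let $g$ and $h$ be polynomials in $V,y,1/y$ of bounded degree. We have $\partial_VX_l'=-(1+y)/y$ and $y\partial_yX_l'=-S_l$. Integration by parts in $V$ and in $y$ has no boundary terms for large $b$, and it gives
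\begin{equation}\label{Stein}
\E\Big[\sum_l\alpha_l\,f_{jl}(X')\Big]=\E[\alpha\,f_j(X')],
\end{equation}
where
\begin{align*}
\alpha_l&=(1+V^2)\frac{1+y}y\,g+(1+y)S_l\,h,\\
\alpha&=(1+V^2)\partial_Vg-2((b+p)V-q)g+y(1+y)\partial_yh+(b-(b+2p)y)h .
\end{align*}
We make two choices, and we expand using $X_l=yS_l+V$ and $X_l'=S_l-V$.

For $g=(1-y)/y$ and $h=2V/y$, we find
\[
\alpha_l=\frac{1+X_l^2}{y^2}-(1+X_l'^2),\qquad\alpha=-\frac{2\zeta(X_j)}y+2\zeta(X_j').
\]
So \eqref{Stein} reads $\cL_{j0}\cA f=\cA\cL_{j0}f$.

For $g=2S_j+V(1-y)/y$ and $h=S_j^2+(V^2-1)/y$, we find
\begin{align*}
\alpha_l&=\frac{2X_j+(X_j^2-1)X_l}{y^2}+2X_j'+(X_j'^2-1)X_l',\\
\alpha&=-\frac{2X_j\zeta(X_j)+b(1+X_j^2)}y-2X_j'\zeta(X_j')+(b+2p)(1+X_j'^2).
\end{align*}
So \eqref{Stein} reads $(\cK_j-(b+p)\partial_j)\cA f+\cA(\cK_j+(b+p)\partial_j)f=0$. Since $b+p=\kappa\nu_n$, this is the last identity.
\end{proof}

\begin{proposition}\label{KZ}
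For all $\kappa>0$, $n\ge1$ and $f\in C_b^2$,
\begin{equation}\label{kz}
\frac\partial{\partial t_j}\E f(\Phi_n)=\E\big[(\nu_n\partial_j+\kappa^{-1}\cG_j^-)f(\Phi_n)\big].
\end{equation}
\end{proposition}

\begin{proof}
The vector $\Phi_n$ is a function of $\gamma_1,\dots,\gamma_{n-1}$ which does not involve $\kappa$. After integrating \eqref{kz} over an interval in $t_j$ and multiplying by the normalizing constants of the $\gamma$'s, both sides are holomorphic in $\kappa$ for $\Re\kappa>0$. We may therefore assume that $\kappa$ is large. Then Lemma \ref{commute} applies for every $n$, and we may differentiate under the expectation.

For $n=1$, we have $\Phi_1=(t_1,\dots,t_m)$. At this point $\cG_j^-=-p\,\partial_j$, and $\nu_1-p/\kappa=1$, so \eqref{kz} holds.

Let $T$ be the translation $Tf(\varphi)=f(\varphi+t)$. Then $T\cG_j^-=\cG_j^+T$ and $\E f(\Phi_{n+1})=\E[\cA Tf(\Phi_n)]$. By \eqref{split} and Lemma \ref{commute},
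\[
(\nu_n\partial_j+\kappa^{-1}\cG_j^-)\cA T=\cA(\nu_n\partial_j+\kappa^{-1}\cG_j^+)T=\cA T(\nu_n\partial_j+\kappa^{-1}\cG_j^-).
\]
When we differentiate $\E[\cA Tf(\Phi_n)]$ in $t_j$, the dependence through $T$ contributes $\cA T\partial_jf$. The dependence through $\Phi_n$ is given by the induction hypothesis and the last display. Since $\nu_n+1=\nu_{n+1}$, we obtain \eqref{kz} for $n+1$.
\end{proof}

\subsection{End of the proof}

Let $W$ be the distribution function of $\Theta$, defined on all of $\R$. Fix $k_1,\dots,k_m$. For $t\in(0,2\pi)^m$ and $\sigma\in\R^m$, put
\begin{equation}\label{Um}
U(t,\sigma)=\Pb[\psi_N(t_l)\ge2\pi(k_l-1)+t_l/2+\sigma_l\ \text{ for all }l]=\E f(\Phi_N),
\end{equation}
where $f(\varphi)=W(\min_ly_l)$ and $y_l=\varphi_l-t_l/2-\sigma_l-2\pi(k_l-1)$. After integration against a test function of $\sigma$, the function $f$ belongs to $C_b^2$. We can thus apply \eqref{kz} and compute with distributions.

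For $i\ge1$ and $i\ne j$, the measure $\partial_i\partial_jf$ is carried by $\{y_i=y_j\}$. Its coefficient in $\cG_j^-$ can therefore be replaced by $\rho(t_j-t_i,\sigma_j-\sigma_i)$. Next, with $\chi$ the indicator that $y_j$ is the smallest of the $y_l$,
\[
\partial_jf=W'(y_j)\chi,\qquad\partial_0\partial_jf=-(W''+qW')(y_j)\chi .
\]
The function $\sin(y/2)W'(y)$ is absolutely continuous on $\R$, because $p>-1/2$. Hence the identity $\sin(y/2)(W''+qW')=p\cos(y/2)W'$ holds on $\R$, with no mass at $0$ or $2\pi$. Multiplying it by $2\sin(\sigma_j+y/2)$ gives
\[
(\cos\sigma_j-\cos(\sigma_j+y))(W''+qW')(y)=p\,(\sin\sigma_j+\sin(\sigma_j+y))W'(y).
\]
In the two remaining terms of $\cG_j^-f$, we can thus replace $\varphi_j-t_j/2$ by $\sigma_j$, provided that we change $p$ into $-p$. The coefficients are then deterministic. Since $\partial_jf=-\partial_{\sigma_j}f$, we obtain
\begin{multline}\label{pdem}
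\kappa(\partial_{t_j}+\mu\partial_{\sigma_j})U=\sum_{i\ge1,\ i\ne j}\rho(t_j-t_i,\sigma_j-\sigma_i)\,\partial_{\sigma_i}\partial_{\sigma_j}U\\
+\rho(t_j,\sigma_j)\Big(q-\sum_{l=1}^m\partial_{\sigma_l}\Big)\partial_{\sigma_j}U-p\,\frac{\sin\sigma_j}{\sin(t_j/2)}\,\partial_{\sigma_j}U .
\end{multline}
For $m=1$ this is \eqref{pde}, and Theorem \ref{PDE} is proved. By Lemma \ref{repr}, the identities \eqref{boundary} also hold for the joint distribution functions.

\section{Some technical lemmas}

We need tail bounds for the angles, and bounds on the derivatives of $U$ which are uniform in $N$. Let $\Gamma$ be a gamma variable of parameter $\kappa N$, independent of everything else, and put $\Gamma_k=\Gamma d_k$. The $\Gamma_k$ are independent gamma variables of parameter $\kappa$, and they are independent of the eigenvalues.

\begin{lemma}\label{arc}
For all $A>0$ and $K\ge1$, a given arc of length $\ell\le2\pi$ contains fewer than $K$ angles with probability at most $Ce^{-AN\ell}$.
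\end{lemma}

\begin{proof}
We may assume that $N\ell\ge1$. Let the arc be $(t,t+\ell)$, and put $\delta_n=\phi_n(t+\ell)-\phi_n(t)\ge0$. On the event considered, $\delta_N\le2\pi K$.

On $\{|\gamma|\le1/2\}$ we have $v(\gamma)=1+O(|\gamma|)$, and $\Pb[|\gamma_n|>1/2]$ is exponentially small. Hence $|\E\gamma_n|+\E|\gamma_n|^2\le C/n$. Also, $\Im\log(1-z)=-\Im z+O(|z|^2)$ uniformly in the disc. By \eqref{chain}, $\delta_{n+1}-\delta_n-\ell$ is therefore bounded by $2\pi$, and its first two moments given the past are $O(1/n)$. It follows that, for $a>0$,
\[
\E e^{-a\delta_{n+1}}\le e^{-a\ell}(1+C_a/n)\,\E e^{-a\delta_n}.
\]
Iterating from $n=\lceil1/\ell\rceil$ gives $\E e^{-a\delta_N}\le C(N\ell)^{C_a}e^{-aN\ell}$. We conclude by Markov's inequality, with $a=A+1$.
\end{proof}

\begin{lemma}\label{small}
For all $t>0$, $\Pb[\theta_1(N)\le t]\le C(Nt)^{1+2p}$.
\end{lemma}

\begin{proof}
We may assume that $t\le1$, so that $\theta_1\le t$ implies $\lambda_1\ge1/t$. By \eqref{phase} at the angle $0$,
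\[
S:=\sum_k\Gamma_k\lambda_k=\Gamma\cot(\Theta/2).
\]
Condition on the eigenvalues, with $\lambda_1>0$, and on $\Gamma_2,\dots,\Gamma_N$. Then $|S|\ge\lambda_1/2$ holds on at least one of the events $\{\Gamma_1\le1\}$ and $\{\Gamma_1\ge2\}$. Therefore
\[
\Pb[\lambda_1\ge1/t]\le C\,\Pb[\Gamma|\cot(\Theta/2)|\ge1/(2t)]\le C\,t^{1+2p}\,\E\Gamma^{1+2p}\le C(Nt)^{1+2p}.\qedhere
\]
\end{proof}

Now let $t_1,\dots,t_m\in(0,1]$ be distinct, and put $\ell_j=\cot(t_j/2)$. Consider $m+2$ groups, each made of $K$ eigenvalues. We call them \emph{$r$-admissible} if they all lie in $[-rN,rN]$ and in the same component of $\R\setminus\{\ell_1,\dots,\ell_m\}$, and if their convex hulls are at mutual distances at least $N/r$. Let $R$ be the smallest integer $r\ge1$ for which such groups exist.

\begin{lemma}\label{groups}
Let $A>0$. If $K$ is large enough and $N\ge(m+1)(2m+4)K$, then $\E R^A\le C$, uniformly in the $t_j$.
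\end{lemma}

\begin{proof}
Let $2m+4\le r\le N$. The intervals $[-2aN/r,-(2a-1)N/r]$, for $1\le a\le m+2$, correspond to arcs of length at least $cr/N$. If each of them contains $K$ eigenvalues, then $R\le r$. By Lemma \ref{arc}, for every $A'>0$,
\begin{equation}\label{Rtail}
\Pb[R>r]\le C_{A'}e^{-A'r},\qquad r\le N .
\end{equation}

Now let $r>N$, and suppose that fewer than $K$ eigenvalues lie outside $[-rN,rN]$. Then one of the $m+1$ components contains $(2m+3)K$ eigenvalues of this interval. Cut them into consecutive blocks of size $K$. The odd blocks are $r$-admissible, unless an even block has diameter less than $N/r$. In all cases, $R>r$ implies that $K$ of the angles lie in an arc of length $4N/r$.

The density \eqref{CJ} is at most $C^N\prod_jw(\theta_j)$. Indeed, the Vandermonde factor is at most $N^{\kappa N}$ by Hadamard's inequality. Its mean on the torus is Dyson's constant $\Gamma(1+\kappa N)/\Gamma(1+\kappa)^N\ge c^NN^{\kappa N}$. The mean of $\prod_jw(\theta_j)$ in the circular ensemble is at least $c^N$, by Jensen's inequality.

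An arc of length $\ell$ has $w$-measure at most $C\ell^\alpha$, where $\alpha=\min(1,1+2p)$. A union bound thus gives $\Pb[R>r]\le C^Nr^{-\alpha(K-1)}$. We also have $\Pb[R>r]\le C_{A'}e^{-A'N}$, by \eqref{Rtail}. Taking the geometric mean, with $A'$ large, we get $\Pb[R>r]\le Cr^{-\alpha(K-1)/2}$.
\end{proof}

\begin{proposition}\label{smooth}
Let $x_j=Nt_j$ and $x_0=0$, and put
\[
\Lambda=\frac{(1+\max_jx_j)^{2m+1}}{\min_{j\ge1}\prod_{0\le l\le m,\ l\ne j}|x_j-x_l|}\ge1 .
\]
For every multi-index $J\ne0$ and $N$ large enough, the function \eqref{Um} satisfies
\begin{equation}\label{dU}
|\partial_\sigma^JU(t,\sigma)|\le C\Lambda^{|J|}\min(U(t,\sigma),1-U(t,\sigma))^{1/2}.
\end{equation}
The constant and the threshold for $N$ do not depend on $t$, $\sigma$ or $k_1,\dots,k_m$.
\end{proposition}

\begin{proof}
It suffices to prove that, for every smooth compactly supported $f$,
\begin{equation}\label{ibp}
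|\E\,\partial^Jf(\Phi_N)|\le C\Lambda^{|J|}\big(\E f(\Phi_N)^2\big)^{1/2}.
\end{equation}
Indeed, this says that the derivative of order $J$ of the law of $\Phi_N$ is a measure of total mass $0$, whose density with respect to that law has $L^2$ norm at most $C\Lambda^{|J|}$. Integrating $W(\min_ly_l)$ or $1-W(\min_ly_l)$ against this measure gives \eqref{dU}.

\emph{Localization.} Put $Y_l=\cot(\psi_N(t_l)/2)$ for $0\le l\le m$. By \eqref{phase},
\[
Y_0=-\frac1\Gamma\sum_k\Gamma_k\lambda_k,\qquad Y_l=\ell_l+\frac{1+\ell_l^2}\Gamma\sum_k\frac{\Gamma_k}{\lambda_k-\ell_l}\quad(l\ge1).
\]
Choose a finite smooth partition of unity $(\chi_i)$ on $(\R/2\pi\Z)^m$, with small supports. For each $i$, there is then an interval $I_i\subset(0,2\pi)$ such that all the $\varphi_l-\Theta$ stay away from $2\pi\Z$ when $\varphi\in\operatorname{supp}\chi_i$ and $\Theta\in I_i$. Since $\Theta$ is independent of $\Phi_N$,
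\[
\E\,\partial^Jf(\Phi_N)=\sum_i\Pb[\Theta\in I_i]^{-1}\,\E\big[\mathbf 1_{I_i}(\Theta)(\chi_i\,\partial^Jf)(\Phi_N)\big].
\]
Given the eigenvalues and $Y_0$, which determines $\Theta$, the variable $\phi_N(t_l)$ is a smooth function of $Y_l$, and $\partial_l=-\frac12(1+Y_l^2)\partial_{Y_l}$. The $Y_l$, $l\ge1$, are bounded on the support of each term. By the Leibniz rule, each integrand is a finite sum of expressions $\partial_Y^{J'}(\chi f)$, where $|J'|\le|J|$, the derivatives act on $Y_1,\dots,Y_m$, and $\chi$ is bounded by a constant.

\emph{Moving one variable.} Choose $R$-admissible groups, as a measurable function of the eigenvalues. Let $Z_a$ be the sum of the $\Gamma_k$ over the group $a$, and let $\langle\cdot\rangle_a$ be the average over this group with the weights $\Gamma_k/Z_a$. Condition on the eigenvalues, on these ratios, and on the $\Gamma_k$ outside the groups. Then $Z_1,\dots,Z_{m+2}$ are independent gamma variables of parameter $K\kappa$. For a given $j\ge1$, consider the system
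\[
\sum_ae_a=\sum_ae_a\langle\lambda\rangle_a=0,\qquad\sum_ae_a\Big\langle\frac1{\lambda-\ell_l}\Big\rangle_a=\mathbf 1_{l=j}\quad(1\le l\le m).
\]
Suppose first that each average is the evaluation at one point $z_a$ of the convex hull of the group. Then the solution is unique, and it is given by
\[
\sum_a\frac{e_a}{z_a-z}=\prod_a\frac{z_a-\ell_j}{z_a-z}\ \prod_{l\ge1,\ l\ne j}\frac{z-\ell_l}{\ell_j-\ell_l}.
\]
In particular, the determinant of the system keeps a constant sign as the $z_a$ vary. By multilinearity and Cramer's rule, the general system has a solution which is a weighted average of these special ones. Since $\ell_l\asymp N/x_l$ and $|\ell_j-\ell_l|\asymp N|x_j-x_l|/(x_jx_l)$, taking residues gives
\[
|e_a|\le\frac{(RN+\ell_j)^{m+2}}{(N/R)^{m+1}}\prod_{l\ge1,\ l\ne j}\frac{RN+\ell_l}{|\ell_j-\ell_l|}\le C\,\frac{1+\ell_j^2}N\,R^{3m+2}\Lambda .
\]
Moving $Z$ in the direction $e$ changes $Y_j$, and leaves $\Gamma$ and the other $Y_l$, including $Y_0$, unchanged. More precisely,
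\[
\partial_{Y_j}=\frac\Gamma{1+\ell_j^2}\sum_ae_a\,\partial_{Z_a},
\]
and the coefficients are constant along all these directions.

\emph{Integration by parts.} If $K\kappa>|J|+1$, we can integrate by parts $|J'|$ times against the gamma densities, without boundary terms. This yields
\[
|\E\,\partial_Y^{J'}(\chi f)|\le C\,\E\Big[|f(\Phi_N)|\,\big(R^{3m+2}\Lambda(1+\Gamma/N)\big)^{|J|}\sum_a(1+Z_a^{-|J|})\Big].
\]
For $K$ large, the required moments of $R$, $\Gamma/N$ and $1/Z_a$ are bounded, by Lemma \ref{groups}. H\"older's inequality gives \eqref{ibp}.
\end{proof}

\begin{remark}\label{regularity}
The function $U$ is continuous, and its derivatives in $\sigma$ are locally bounded up to any given order when $N$ is large. By interpolation, they are jointly continuous in $(t,\sigma)$. By \eqref{pdem}, $U$ then has as many continuous derivatives in $(t,\sigma)$ as we wish, for distinct $t_j\le1$ and $N$ large.
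\end{remark}

\section{The asymptotic expansion: proof of Theorem \ref{main} and Corollary \ref{rate}}\label{secexp}

In this section $m=1$, and $\eps=1/\mu$. We only consider sizes $N$ with $N/2\le\nu_N\le2N$. Taking suprema over these sizes, we define $\omega=\omega_k$ by
\[
\omega(x)^2=\min\Big\{\sup_NG_N(4x),\ \sup_N(1-G_N(x/4))\Big\}.
\]
By Lemmas \ref{arc} and \ref{small}, for fixed $k$ and every $A>0$,
\begin{equation}\label{omega}
\omega(x)\le Cx^{p+1/2}e^{-Ax}.
\end{equation}
We write $g_N=\cO(\eps^M)$ if, for every $i\ge0$ and $N$ large enough,
\[
|D^ig_N(x)|\le C\eps^M(1+x)^C\omega(x),\qquad0<x\le\nu/2,
\]
where the constant and the threshold for $N$ do not depend on $k$. This property is preserved by $D$ and by multiplication by $x$.

Let $\mathfrak A$ be the algebra spanned by the $x^iD^j$ with $i\ge0$ and $j\ge1$. For a formal series $\cS(\eps)$ with operator coefficients, $g\simeq\cS(\eps)h$ means that, for every $M$, $g$ differs by $\cO(\eps^M)$ from the terms of order less than $M$ in $\cS(\eps)h$. We give degree $1$ to $x$ and $D$, and degree $-1$ to $\eps$.

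\subsection{Taylor coefficients}

Put $\cU(x,\tau)=U(\eps x,\tau x)$. Equation \eqref{pde} becomes
\begin{equation}\label{scaled}
D\cU+(1-\tau)\cU_\tau=\frac{\eps x}{\kappa\sin(\eps x/2)}\Big[\frac{\cos(\eps x/2)-\cos\tau x}{x^2}(\cU_{\tau\tau}-qx\,\cU_\tau)-p\,\frac{\sin\tau x}x\,\cU_\tau\Big].
\end{equation}
Let $0<x\le\mu$ and $|\tau|\le\eps/2$. The coefficients of \eqref{scaled}, and their derivatives with respect to $D$ and $\partial_\tau$, are bounded by powers of $1+x$. Hence, for $i+j\ge1$, $D^i\partial_\tau^j\cU$ is a combination of the $\partial_\tau^l\cU=x^l\partial_\sigma^lU$, $1\le l\le j+2i$, with such coefficients. We apply Proposition \ref{smooth}, in which $\Lambda\asymp(1+x)^3/x$. Since $U$ is non-increasing in $\sigma$, \eqref{boundary} gives
\begin{equation}\label{apriori}
|D^i\partial_\tau^j\cU(x,\tau)|\le C(1+x)^C\min\big\{G_N(\nu_N\eps x),\ 1-G_{N-1}(\nu_{N-1}\eps x)\big\}^{1/2}.
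\end{equation}

Let $h_j(x)=\partial_\tau^j\cU(x,0)$. By \eqref{apriori}, $Dh_0$ and the $h_j$ with $j\ge1$ are $\cO(1)$. Differentiating \eqref{scaled} $j$ times at $\tau=0$, we get
\begin{equation}\label{recursion}
h_{j+1}=(j-D)h_j+\frac{\eps x}{\kappa\sin(\eps x/2)}\Big[\frac{\cos(\eps x/2)-1}{x^2}(h_{j+2}-qxh_{j+1})+\sum_{i=1}^jc_{ji}x^{j-i}h_i\Big].
\end{equation}
The $c_{ji}$ are constants, with $c_{11}=-p$, $c_{21}=-q$ and $c_{22}=1-2p$.

The coefficients in \eqref{recursion} expand in even powers of $\eps$, with polynomial coefficients in $x$. On the right side, $h_{j+1}$ and $h_{j+2}$ carry a factor $\eps^2$. We can therefore solve \eqref{recursion} by induction, first on the order in $\eps$ and then on $j$. We obtain
\[
h_j\simeq\cH_j(\eps)h_0,
\]
where $\cH_0=1$, and where $\cH_j$, for $j\ge1$, is a series in $\eps^2$ with coefficients in $\mathfrak A$. The same induction shows that $\cH_j-(-D)^j$ has degree at most $j-1$. With $p'=p/\kappa$ and $\Delta=D(D-1+2p')$, the first terms are
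\begin{equation}\label{first}
\begin{gathered}
\cH_1=-D-\frac{\eps^2}{4\kappa}(\Delta+qxD)+O(\eps^4),\qquad\cH_2=\Delta+O(\eps^2),\\
\cH_3=-\Big(D-2+4p'-\frac2\kappa\Big)\Delta+\frac{2q}\kappa\,xD+O(\eps^2).
\end{gathered}
\end{equation}

\subsection{Two consecutive sizes}\label{consecutive}

We have $\nu_N\eps=1+\eps/2$ and $\nu_{N-1}\eps=1-\eps/2$. By \eqref{boundary}, the function $\eta\mapsto\cU(x/(1+\eta),-\eta)$ equals $G_N(x)$ at $\eta=\eps/2$, and $G_{N-1}(x)$ at $\eta=-\eps/2$. We apply Taylor's formula at $\eta=0$, and we bound the remainders by \eqref{apriori}. Since the $\cH_j$ are even in $\eps$, this gives
\begin{equation}\label{two}
G_N\simeq\cS(\eps)h_0,\qquad G_{N-1}\simeq\cS(-\eps)h_0,\qquad\cS(\eps)=\Big(1+\frac\eps2\Big)^{-D}\sum_{j\ge0}\frac{(-\eps/2)^j}{j!}\,\cH_j(\eps).
\end{equation}
In degree $0$, the two factors of $\cS$ reduce to $e^{-\eps D/2}$ and $e^{\eps D/2}$. Thus $\cS-1$ has coefficients in $\mathfrak A$ and degree at most $-1$. Inserting \eqref{first}, we find
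\[
\cS(\eps)=1+\frac{p'}4D\,\eps^2+\Big[\frac{p'(p'-1)}6D+\frac{\Delta+qxD}{12\kappa}\Big]\eps^3+O(\eps^4).
\]
Since $2p'+\beta p'(p'-1)=c_0$, the bracket is the opposite of the operator $\cD_1$ in \eqref{D1}. Consequently,
\[
\mathcal R(\eps):=\cS(-\eps)\cS(\eps)^{-1}=1+2\cD_1\eps^3+O(\eps^4),\qquad\mathcal R(-\eps)=\mathcal R(\eps)^{-1}.
\]

\subsection{Summation over the size}\label{summation}

We look for a formal series $\cQ(\nu)=1+\sum_{j\ge1}\nu^{-j}\cQ_j$ such that
\begin{equation}\label{difference}
\cQ(\mu-1/2)=\mathcal R(1/\mu)\,\cQ(\mu+1/2).
\end{equation}
The coefficient of $\mu^{-j-1}$ in this equation expresses $j\cQ_j$ in terms of the $\cQ_i$ with $i<j$. So there is a unique solution, and $\cQ_2=\cD_1$. By induction, $\cQ_j$ belongs to $\mathfrak A$ and has degree at most $j$.

Changing $\mu$ into $-\mu$, we see that $\cQ(-\nu)$ also solves \eqref{difference}. By uniqueness, $\cQ$ is even. We set $\cD_r=\cQ_{2r}$, which proves part (i) of Theorem \ref{main}.

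Equation \eqref{difference} can be written as
\[
\cQ(\nu_N)^{-1}\cS(\eps)=\cQ(\nu_{N-1})^{-1}\cS(-\eps).
\]
Let $\mathcal T(\nu)$ be the series $\cQ(\nu)^{-1}$, truncated after the term in $\nu^{-2M}$. By \eqref{two},
\[
\mathcal T(\nu_N)G_N-\mathcal T(\nu_{N-1})G_{N-1}=\cO(\eps^{2M+1}).
\]
We sum this estimate over all sizes larger than $N$. Since $DG_N=\cO(1)$, the functions $G_N$ converge with all their derivatives to a function $G$. This function satisfies $DG=\cO(1)$ on all of $(0,\infty)$, and
\[
\mathcal T(\nu)G_N=G+\cO(\eps^{2M}).
\]
Applying the truncation of $\cQ(\nu)$ to both sides, we obtain
\begin{equation}\label{final}
G_N=\sum_{r<M}\nu^{-2r}\cD_rG+\cO(\eps^{2M}).
\end{equation}

By Lemmas \ref{arc} and \ref{small}, $G$ is a distribution function on $(0,\infty)$. Estimate \eqref{expansion} follows from \eqref{final} and \eqref{omega}. Integrating it for $j=1$ against $dx/x$ gives (iii) on $(0,\nu/2]$. On $(\nu/2,\infty)$, the total variations of $G_N$ and of the $\cD_rG$ are $O(e^{-\nu})$. This completes the proof of Theorem \ref{main}.

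\subsection{Proof of Corollary \ref{rate}}

For $u>0$ and $x=2/u$,
\[
\Pb[\lambda_1(N)\le\nu u]=1-G_N\Big(2\nu\arctan\frac x{2\nu}\Big),\qquad2\nu\arctan\frac x{2\nu}=x-\frac{x^3}{12\nu^2}+O\Big(\frac{x^5}{\nu^4}\Big).
\]
For $x\le\nu/2$, \eqref{expansion} and Taylor's formula show that this probability is
\[
1-G(x)-\nu^{-2}\Big(\cD_1G(x)-\frac{x^3}{12}G'(x)\Big)+O(N^{-4}).
\]
As $D=-u\,d/du$, this is \eqref{rate2}. For $u<4/\nu$, all the terms of \eqref{rate2} are exponentially small. Replacing $u$ by $Nu/\nu$ gives \eqref{rate1}.

For \eqref{optimal}, we first prove the lower bound
\begin{equation}\label{lower}
1-G(x)\ge c\exp\Big(-\frac{3\beta}{64}x^2-Cx\Big),\qquad x\ge1 .
\end{equation}
Let $f\in C_b^2$ be equal to $(\pi-\varphi)_+^3$ for $\varphi\ge0$, and let $g_N(x)=\E f(\phi_N(x/\nu))$. By \eqref{kz} and \eqref{split}, locally uniformly in $x$,
\[
xg_N'(x)=\E\Big[\Big(xf'+\frac2\kappa\cL_{10}f\Big)(\phi_N(x/\nu))\Big]+O(1/N).
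\]
With $y=\pi-\varphi\in(0,\pi]$, we have
\[
xf'+\frac2\kappa\cL_{10}f\ge-3(x+C)y^2+\frac{12}\kappa(1-\cos\varphi)y\ge-\Big(\frac{3\kappa}{16}x^2+C(1+x)\Big)f .
\]
For the last step, we minimize a quadratic polynomial in $1/y$ when $y\le\pi/2$, and we drop the positive term otherwise.

Since $\Theta$ is independent of $\phi_N$, Lemma \ref{small} shows that $g_N(x_0)\ge c$ for a small fixed $x_0$. For the same reason, $g_N\le C(1-G_N)$. Integrating the differential inequality and letting $N\to\infty$ proves \eqref{lower}.

Suppose now that \eqref{optimal} fails. Along a subsequence, there are $a_N,b_N$ such that
\[
\sup_u\big|\Pb[\lambda_1(N)\le\nu(u+a_Nu+b_N)]-F(u)\big|=o(N^{-2}).
\]
By the convergence of types theorem, $a_N$ and $b_N$ tend to $0$. By \eqref{rate2}, for every $u>0$,
\[
(a_Nu+b_N)F'(u)+\nu^{-2}F_1(u)=o(|a_N|+|b_N|+\nu^{-2}).
\]
Hence $uF'$, $F'$ and $F_1$ are linearly dependent. The first two are independent, so
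\[
u^2F''=(c_1u+c_2+2\beta/u)F'
\]
for some real $c_1,c_2$. Then $F'(u)=Cu^{c_1}\exp(-c_2/u-\beta/u^2)$, and $u^2\log F(u)\to-\beta$ as $u\to0$. But \eqref{lower} gives $\liminf_{u\to0}u^2\log F(u)\ge-3\beta/16$, a contradiction.

\section{Joint distributions: proof of Theorem \ref{joint}}

We follow Section \ref{secexp}; only the recursion \eqref{recursion} has to be replaced. Here $\cO(\eps^M)$ means that every derivative in $x=(x_1,\dots,x_m)$ is $O(\eps^M)$, locally uniformly on $\Omega$.

For a polynomial $\Pi(z)=\sum_{b\ge1}\tau_bz^b$, let $\cU(x,\tau)$ be the function \eqref{Um} evaluated at $t_l=\eps x_l$ and $\sigma_l=\Pi(x_l)$. Thus $\partial_{\tau_b}\cU=\sum_lx_l^b\,\partial_{\sigma_l}U$. By Proposition \ref{smooth} and \eqref{pdem}, each derivative of $\cU$ is bounded for large $N$, locally uniformly in $(x,\tau)$. Put
\[
\varrho(z,z')=\eps\,\rho\big(\eps(z-z'),\Pi(z)-\Pi(z')\big),\qquad\varrho(z,z)=0 .
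\]
For $a\ge1$, we multiply \eqref{pdem} by $\eps x_j^a/\kappa$ and sum over $j$:
\begin{multline}\label{Ward}
L_{a-1}\cU+\partial_{\tau_a}\cU-\sum_{b\ge1}b\,\tau_b\,\partial_{\tau_{a+b-1}}\cU
=\frac1\kappa\sum_{i,j=1}^mx_j^a\big(\varrho(x_j,x_i)-\varrho(x_j,0)\big)\partial_{\sigma_i}\partial_{\sigma_j}U\\
+\frac1\kappa\sum_{j=1}^mx_j^a\Big(q\,\varrho(x_j,0)-p\,\frac{\eps\sin\Pi(x_j)}{\sin(\eps x_j/2)}\Big)\partial_{\sigma_j}U .
\end{multline}

The function $\varrho$ is a power series in $\eps^2$ and $\tau$, whose coefficients are polynomials in $z,z'$. All its terms have total order at least $2$ in $(\eps,\tau)$. The quotient which multiplies $p$ is a series of the same kind, of order at least $1$ in $\tau$. Moreover, the coefficient of $\partial_{\sigma_i}\partial_{\sigma_j}U$ is divisible by $x_ix_j$.

It follows that, order by order in $(\eps,\tau)$, the right side of \eqref{Ward} is a finite combination of the $\partial_{\tau_b}\partial_{\tau_{b'}}\cU$ and $\partial_{\tau_b}\cU$. The numerical coefficients do not depend on $m$. The second derivatives occur only at total order at least $2$, and the first derivatives only at total order at least $1$.

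Now differentiate \eqref{Ward} $j$ times in $\tau$, at $\tau=0$. Up to $\cO(\eps^M)$, this expresses each $\tau$-derivative of order $j+1$ as the sum of three terms:
\begin{itemize}
\item $-L_{a-1}$ applied to a derivative of order $j$;
\item a linear combination of derivatives of orders $1,\dots,j$;
\item $\eps^2$ times a combination of derivatives of orders $1,\dots,j+2$, with coefficients polynomial in $\eps^2$.
\end{itemize}
We solve these relations by induction on the order in $\eps$, and then on $j$. We obtain $\partial_{\tau_1}^j\cU(x,0)\simeq\cH_j(\eps)\,\cU(x,0)$, where $\cH_j$ is a series in $\eps^2$ whose coefficients are polynomials in the $L_a$.

To compute the first terms, take $a=1$ and $\Pi(z)=\tau_1z$. Up to terms of order $3$ in $(\eps,\tau_1)$, the right side of \eqref{Ward} is
\[
\frac1\kappa\Big[\Big(\tau_1^2-\frac{\eps^2}4\Big)(\partial_{\tau_1}^2\cU-q\,\partial_{\tau_2}\cU)-2p\,\tau_1\partial_{\tau_1}\cU\Big].
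\]
This agrees with \eqref{scaled}, with $\partial_{\tau_2}\cU$ in place of $x\,\cU_\tau$. For $a=2$, \eqref{Ward} gives $\partial_{\tau_2}\cU=-L_1\cU+\cO(\eps^2)$ at $\tau=0$. Hence \eqref{first} holds with $D$ and $xD$ replaced by $L_0$ and $L_1$.

Apart from the count of degrees, the derivation of \eqref{final} in Subsections \ref{consecutive} and \ref{summation} uses only these expansions, the bounds on the derivatives of $\cU$, and \eqref{boundary}. It therefore applies with $L_0$ in place of $D$, and it proves Theorem \ref{joint}.

\section{Concluding remark about the circular $\beta$-ensemble}\label{circle}

Let $s=0$, so that $\nu=N$ and $\cD_1=-\frac1{6\beta}x^2\frac{d^2}{dx^2}$. Let $\mathcal N$ be the number of angles in $(0,2\pi y/N)$. Following Forrester and Shen \cite{FS}, define
\[
\mathcal E_N(y;\xi)=\E(1-\xi)^{\mathcal N},\qquad\mathcal P_N(y;\xi)=\xi^{-2}\,\partial_y^2\mathcal E_N(y;\xi).
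\]
The function $\mathcal P_N$ generates the spacing densities. It is the nearest neighbour spacing density for $\xi=1$, and the two-point correlation function for $\xi=0$.

\begin{corollary}\label{FSconj}
For every $\beta>0$, the functions $\mathcal E_N$ and $\mathcal P_N$ have asymptotic expansions in powers of $N^{-2}$, locally uniformly in $(y,\xi)\in(0,\infty)\times\mathbb C$. If $\mathcal E^{(r)}$ and $\mathcal P^{(r)}$ denote the coefficients of $N^{-2r}$, then $\mathcal E^{(r)}=\cD_r\mathcal E^{(0)}$ in the variable $x=2\pi y$. In particular,
\[
\mathcal E^{(1)}=-\frac{y^2}{6\beta}\,\partial_y^2\mathcal E^{(0)},\qquad\mathcal P^{(1)}=-\frac1{6\beta}\,\partial_y^2\big(y^2\mathcal P^{(0)}\big).
\]
\end{corollary}

\begin{proof}
We have $\mathcal E_N=1-\xi\sum_{k\ge1}(1-\xi)^{k-1}G_{N,k}(2\pi y)$, and the constants in \eqref{final} do not depend on $k$. So it suffices to show that $\omega_k$ decays faster than any exponential in $k$, locally uniformly in $x$.

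Fix $z\ge1$, and let $f$ be the piecewise linear function with $f(2\pi l)=z^l$ for $l\in\Z$. The map $\Psi_\gamma$ preserves each interval $[2\pi l,2\pi(l+1)]$. Since $s=0$, the $\gamma_n$ are rotation invariant, so $\E\Psi_{\gamma_n}(\varphi)=\varphi$. Therefore $\cA f=f$. As $f(\varphi+t)\le e^{zt}f(\varphi)$, we get $\E f(\phi_N(t))\le e^{zNt}$.

Since $\Theta$ is uniform, $\E z^{\mathcal N}=\E f(\phi_N(2\pi y/N))$. Hence $G_{N,k}(x)\le z^{-k}e^{zx}$ and $\omega_k(x)\le z^{-k/2}e^{2zx}$. We can now sum \eqref{final} and its derivatives over $k$.

Finally, $\E\mathcal N=y$, so $\partial_y^2\mathcal E_N$ vanishes to second order at $\xi=0$. By the maximum principle, the expansion remains valid after division by $\xi^2$.
\end{proof}

The formula for $\mathcal P^{(1)}$ is the conjecture \cite[(4.22)]{FS}. Its case $\xi=0$ is the conjectured extension to all $\beta>0$ of the identity \cite[(4.16)]{FS} for the two-point function. Corollary \ref{FSconj} also shows that the differential relation at order $N^{-4}$, sought in \cite[Remark 2.1]{FS}, does exist, as does one at every higher order.

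\end{document}
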